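\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf T}
\newcommand{\Sch}{\mathscr S}
\DeclareMathOperator{\dist}{dist}

\title[Almost Lipschitz stability from partial data]{Almost Lipschitz Stability in Partial Data Inverse Problems for the Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We recover the time-dependent coefficients of $(i\p_t+\Delta+q)u+\beta u^2=0$ from Dirichlet data on one open subset of the boundary and Neumann data on another. The domain and the two subsets are arbitrary, and nothing is known near the boundary. If $\beta$ has no zero of infinite order in the space variable, both $q$ and $\beta$ satisfy a H\"older stability estimate with every exponent less than one. For a convex domain, a known $q$ and Dirichlet data on the whole boundary, the estimate for $\beta$ needs no such hypothesis. It replaces a logarithmic estimate of Lai, Lu and Zhou. The exponent one is impossible, and for $\beta=0$ there may be no H\"older estimate at all.
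\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the stability of a partial data inverse problem for a Schr\"odinger equation with a quadratic term, a simple model of second harmonic generation. Let $\Om\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary and outer unit normal $\nu$. Put $Q=(0,T)\times\Om$ and $\Sigma=(0,T)\times\p\Om$. For complex-valued $q,\beta\in C^\infty(\overline Q)$ consider
\begin{equation}\label{NLS}
\left\{\begin{array}{rcll}
(i\p_t+\Delta+q)u+\beta u^2&=&0&\text{in }Q,\\
u&=&f&\text{on }\Sigma,\\
u&=&0&\text{on }\{0\}\times\Om.
\end{array}\right.
\end{equation}
Fix nonempty open sets $\Gamma_D,\Gamma_N\subset\p\Om$. By Proposition~\ref{prop:nonlinear}, the partial Dirichlet-to-Neumann (DN) map
$$
\Lambda_{q,\beta}f=\p_\nu u|_{(0,T)\times\Gamma_N},\qquad f\in\mathcal S_\lambda,
$$
is well defined. Here $\mathcal S_\lambda$ is the set \eqref{Slambda} of small data supported in $(0,T)\times\Gamma_D$. We ask how well $\Lambda_{q,\beta}$ controls $q$ and $\beta$.

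\subsection{Main results}
Let $\mathcal B$ be a bounded subset of $C^\infty(\overline Q)$, meaning that every $C^k$ norm is bounded on $\mathcal B$. Fix $\lambda>0$ small, depending on $\mathcal B$. For $q_1,q_2,\beta_1,\beta_2\in\mathcal B$ set
$$
\delta=\sup_{f\in\mathcal S_\lambda}\|\Lambda_{q_1,\beta_1}f-\Lambda_{q_2,\beta_2}f\|_{L^2((0,T)\times\Gamma_N)}.
$$
We write $\|\cdot\|_\infty$ for the supremum norm on $\overline Q$. The constants below may depend on $\Om$, $T$, $\Gamma_D$, $\Gamma_N$, $\mathcal B$, $\mathcal S_\lambda$ and $\theta$.

We say that $\Gamma_N$ \emph{illuminates} $\overline\Om$ if every $x\in\overline\Om$ is joined to a point of $\Gamma_N\setminus\{x\}$ by a billiard trajectory that meets $\p\Om$ only transversally.

\begin{theorem}[Stability for the nonlinear coefficient]\label{thm:A}
Let $\Gamma_D=\p\Om$ and let $\Gamma_N$ illuminate $\overline\Om$. The latter holds for every $\Gamma_N$ if $\Om$ is convex. If $q_1=q_2$, then for every $\theta\in(0,1)$,
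$$
\|\beta_1-\beta_2\|_\infty\le C\delta^\theta .
$$
Without the assumption $q_1=q_2$, the same estimate holds for some $\theta>0$.
\end{theorem}

The main result has no geometric hypothesis, and it recovers the potential as well.

\begin{theorem}[Stability from two arbitrary patches]\label{thm:B}
Let $\Gamma_D$ and $\Gamma_N$ be arbitrary, possibly disjoint. Suppose that for some integer $k_0\ge1$ and some $c_0>0$,
\begin{equation}\label{finite}
\max_{|\alpha|\le k_0}|\p_x^\alpha\beta_1(t,x)|\ge c_0\qquad\text{for all }(t,x)\in\overline Q .
\end{equation}
Then for every $\theta\in(0,1)$,
$$
\|q_1-q_2\|_\infty+\|\beta_1-\beta_2\|_\infty\le C\delta^\theta ,
$$
where $C$ also depends on $k_0$ and $c_0$. In particular, equal DN maps imply $(q_1,\beta_1)=(q_2,\beta_2)$.
\end{theorem}

Condition \eqref{finite} says that $\beta_1(t,\cdot)$ has no zero of infinite order. It allows changes of sign and is not required of $\beta_2$. It holds on an open dense subset of $C^\infty(\overline Q)$. Indeed, the second order Taylor polynomials of $\operatorname{Re}\beta(t,\cdot)$ form a family of dimension at most $n+1$. Hence $\beta+p$ satisfies \eqref{finite} for almost every real polynomial $p(x)$ of degree two.

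\begin{theorem}[Sharpness]\label{thm:C}
{\rm (i)} For any $\Om,\Gamma_D,\Gamma_N,q,\beta$ and small $\lambda$, the distances $\delta_k$ between the DN maps of $(q,\beta)$ and $(q,\beta+e^{-k}\cos kx_1)$ satisfy $\delta_k=o(e^{-k})$. Thus Theorems~\ref{thm:A} and~\ref{thm:B} fail for $\theta=1$.

{\rm (ii)} Let $\Om=\{x\in\R^2:1<|x|<e^4\}$ and $\Gamma_D=\Gamma_N=\{|x|=1\}$. There are nonzero potentials $q_K\to0$ in $C^\infty(\overline Q)$ such that the distances $\delta_K$ between the DN maps of $(q_K,0)$ and $(0,0)$ satisfy $\delta_K^\theta=o(\|q_K\|_\infty)$ for every $\theta>0$. Thus \eqref{finite} cannot be dropped from Theorem~\ref{thm:B}.
\end{theorem}

Two limitations should be stated. Our constants are not explicit. We also do not know whether $\beta$ alone is H\"older stable when neither \eqref{finite} nor the geometric hypotheses of Theorem~\ref{thm:A} hold.

\medskip
The closest earlier work is that of Lai, Lu and Zhou \cite{LLZ}, who take $\Om$ convex, $n\ge3$ and $q$ known. For $\Gamma_D=\p\Om$ they prove
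$$
\|\beta_1-\beta_2\|_{L^2((0,T^*)\times\Om)}\le C\big(\delta^{1/12}+|\log\delta|^{-\sigma}\big),\qquad T^*<T,
$$
assuming that $q$ and $\beta_1-\beta_2$ vanish near $\p\Om$. Theorem~\ref{thm:A} removes these assumptions and the logarithm. For $\Gamma_D=\Gamma_N$ they prove uniqueness at the points where three suitable chords with all endpoints in $\Gamma_N$ intersect.

For the linear equation, uniqueness for time-dependent potentials goes back to Eskin \cite{Esk}, and H\"older stability from full data is due to Kian and Soccorsi \cite{KS}. Bellassoued and Ben Fraj \cite{BB} proved logarithmic estimates from an arbitrary observation set, for coefficients known near the boundary. Uniqueness from local data in the stationary problem has seen much recent progress; see \cite{OAI,UW}.

For nonlinear Schr\"odinger equations, Lassas, Oksanen, Sahoo, Salo and Tetlow \cite{LOSST} determined $q$ and $\beta$ from measurements in a neighborhood of the whole boundary. The partial data results of \cite{LLZ} were extended to magnetic potentials and more general nonlinearities in \cite{LUY,KLV}, and to systems in \cite{AZ2}. Time-independent coefficients, probed by nonzero initial data, are treated in \cite{AZ1}. In these four papers the coefficients are known near $\p\Om$, and the stability estimates obtained for an arbitrary observation set are logarithmic.

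Our method is higher order linearization. The idea that nonlinear interactions act as new point sources is due to Kurylev, Lassas and Uhlmann \cite{KLU}. It was applied to disjoint sources and receivers in \cite{FLO}. The resonance of two waves with orthogonal wave vectors is the one used in \cite{LOSST,LLZ}. Gaussian wave packets and their reflections are classical \cite{Hag,Ral}, and reflected beams appear in nonlinear inverse problems in \cite{HUZ,LW}. Exponents close to one come from interpolation, in the spirit of \cite{SU}.

We iterate collisions of packets along finite trees, which take the place of unique continuation. Collisions conserve momentum, so the packets must be turned around by the inaccessible boundary. Poincar\'e recurrence shows that this is possible in every domain. Unwanted collisions are excluded by a genericity argument resembling the treatment of recollisions in kinetic theory \cite{Lan}. Each tree measures a product of values of $\beta$ and a sum of integrals of $q$, and comparing trees separates the individual values.

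\medskip
Section~\ref{sec:forward} treats the direct problem. In Section~\ref{sec:A} we compute the signal produced by a tree and prove Theorem~\ref{thm:A}. In Section~\ref{sec:B} we construct trees in an arbitrary domain and prove Theorems~\ref{thm:B} and~\ref{thm:C}.

\section{Well-posedness of the Dirichlet problem}\label{sec:forward}

\subsection{Notations}
For a compact interval $J$, let $\mathcal H^k(J\times\Om)$ consist of the $H^k$ functions whose extension by zero to earlier times is still $H^k$. Define $\mathcal H^k(J\times\p\Om)$ in the same way. Fix an integer $\kappa$ with $2\kappa>(n+1)/2$, so that $\mathcal H^{2\kappa}(Q)$ is an algebra, and put
\begin{equation}\label{Slambda}
\mathcal S_\lambda=\{f\in C_c^\infty((0,T)\times\Gamma_D):\ \|f\|_{H^{2\kappa+3/2}(\Sigma)}\le\lambda\}.
\end{equation}
This is a subset of the data used in \cite{LLZ}. We abbreviate
$$
X=\|\beta_1-\beta_2\|_\infty,\qquad Y=\|q_1-q_2\|_\infty .
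$$
Since $\mathcal B$ is bounded, interpolation gives, for all $k$ and all $\eps\in(0,1)$,
\begin{equation}\label{interp}
\|\beta_1-\beta_2\|_{C^k}\le C_{k,\eps}X^{1-\eps},\qquad \|q_1-q_2\|_{C^k}\le C_{k,\eps}Y^{1-\eps}.
\end{equation}
We also use the following fact about a bounded quantity $x\ge0$:
\begin{equation}\label{absorb}
x\le C(h^{-M}d+h^\mu x^{1-\eps})\ \text{ for all small }h>0\quad\Longrightarrow\quad x^{1+M\eps/\mu}\le C'd .
\end{equation}
To see it, take $h=cx^{\eps/\mu}$ with $c$ small.

\subsection{Well-posedness}
The following results are standard; compare \cite{LOSST,LLZ}. We need to keep track of a parameter.

\begin{proposition}\label{prop:linear}
Let $0<h\le2$, $k\ge2$, $V\in C^\infty(J\times\overline\Om)$ and $P=i\p_s+\frac h2\Delta+V$. For $F\in\mathcal H^k(J\times\Om)$ and $f\in\mathcal H^{k+1}(J\times\p\Om)$, there is a unique $u\in\mathcal H^k(J\times\Om)$ with $Pu=F$ and boundary value $f$. It satisfies
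$$
\|u\|_{H^k}\le Ch^{-k}(\|F\|_{H^k}+\|f\|_{H^{k+1}}).
$$
If $f=0$, then also $\|u\|_{H^1}+\|u\|_{L^2(J;H^2)}\le Ch^{-1}\|F\|_{H^1(J;L^2)}$. The constants are uniform for $V$ bounded in $C^k$.
\end{proposition}

\begin{proof}
Subtracting the harmonic extension of $f(s,\cdot)$ reduces the problem to $f=0$. Duhamel's formula for the unitary Dirichlet group and Gronwall's inequality give a unique solution in $C(J;L^2)$. Differentiating in $s$ gives $\|\p_s^ju\|_{L^2}\le C\|F\|_{H^j(J;L^2)}$ for $j\le k$. Now apply elliptic regularity to $\Delta\p_s^ju=\frac2h\p_s^j(F-i\p_su-Vu)$. This gives the last estimate. By induction on $l$, it also gives $\|\p_s^ju\|_{L^2(J;H^l)}\le Ch^{-l}\|F\|_{H^k}$ for $j+l\le k$.
\end{proof}

\begin{proposition}\label{prop:nonlinear}
If $\lambda$ is small, $q,\beta\in\mathcal B$ and $f\in\mathcal S_\lambda$, then \eqref{NLS} has a unique solution $u\in\mathcal H^{2\kappa}(Q)$ of norm at most $C\lambda$. On each finite dimensional space of data, $u$ is a holomorphic function of $f$.
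\end{proposition}

\begin{proof}
Use Proposition~\ref{prop:linear} with $h=2$. Let $u_f$ solve the linear problem with boundary value $f$, and let $L^{-1}$ be the solution operator with zero boundary value. The map $u\mapsto u_f-L^{-1}(\beta u^2)$ is a contraction on a ball of radius $C\lambda$ in $\mathcal H^{2\kappa}(Q)$. Its iterates are polynomials in $f$, and they converge uniformly.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Rays and trees}
A \emph{ray} is a billiard trajectory $\gamma(s)$ in $\overline\Om$, of any nonzero speed, that meets $\p\Om$ only transversally and at isolated times. Its \emph{state} at time $s$ is $(\gamma(s),\dot\gamma(s-))$. Thus a state is a pair $(x,\xi)$ with $x\in\Om$ and $\xi\ne0$, or with $x\in\p\Om$ and $\xi\cdot\nu(x)>0$. Two rays \emph{meet} if they are at the same point at the same time.

A \emph{tree} $\T$ with \emph{horizon} $S$ has as its \emph{nodes} a family of subsets of $\{1,\dots,m\}$, any two of them nested or disjoint. The singletons (the \emph{leaves}) and the whole set (the \emph{root}) are nodes. Every node $I$ that is not a leaf is the disjoint union of two nodes $I',I''$, its \emph{parents}, and is called their \emph{child}. Each node carries a ray $\gamma_I:[s_I,S]\to\overline\Om$, born at a time $s_I<S$. We require:
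\begin{enumerate}
\item[(T1)] The ray of a leaf starts on $\Gamma_D$.
\item[(T2)] If $I$ is not a leaf, then $s_{I'},s_{I''}<s_I$. At time $s_I$ the parents have states $(x_I,\xi')$ and $(x_I,\xi'')$ with $\xi'\perp\xi''$, and $\gamma_I$ has the state $(x_I,\xi'+\xi'')$.
\item[(T3)] Rays of disjoint nodes do not meet, except for the meetings in (T2).
\end{enumerate}
The points $x_I$ are the \emph{vertices}. If $x_I\in\p\Om$, all three rays are reflected at time $s_I$. The parents continue after their collision, and a child is faster than its parents.

The tree is \emph{complete} if the root hits $\Gamma_N$ at a marked time $s_*<S$ after its birth. For a function $g(x)$ we then put
$$
\int_\T g=\sum_I\int_{s_I}^{s_I^+}g(\gamma_I(s))\,ds ,
$$
where $s_I^+$ is the birth time of the child of $I$, or $s_*$ if $I$ is the root.

Given $\T$, decrease $S$ slightly so that no ray is on $\p\Om$ at time $S$. Consider the systems of rays with the same nodes that satisfy (T1) and (T2), and whose birth times and initial states are close to those of $\T$. Let $R_I$ be the set of times at which $\gamma_I$ is on $\p\Om$. By compactness and transversality, these systems satisfy uniformly
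\begin{gather}
\dist(\gamma_I(s),\p\Om)\ge c\min\{1,\dist(s,R_I)\},\label{sep1}\\
|\gamma_{I'}(s)-\gamma_{I''}(s)|\ge c|s-s_I|,\qquad |\gamma_I(s)-\gamma_K(s)|\ge c\ \text{ for all other disjoint }I,K.\label{sep2}
\end{gather}
Only a boundary vertex of $\T$ needs comment. There $\xi'$ and $\xi''$ are orthogonal and both point outward, so their tangential parts differ. Reflections near $x_I$ change these parts only slightly, which gives the first inequality in \eqref{sep2}. In particular these systems are trees. We call them the trees \emph{near} $\T$.

\subsection{Geometrical optics solutions based on wave packets}
Let $V,\beta$ range over a bounded subset of $C^\infty(\overline Q)$, and extend them boundedly to $C_c^\infty(\R^{1+n})$. Let $h>0$ be small and $t_0\in[h^{1/2},T-h^{1/2}]$. We use the time variable $s$ defined by $t=t_0+hs/2$, and put
$$
P=i\p_s+\tfrac h2\Delta+V(t_0+hs/2,x).
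$$
Fix a complete tree, and an interval $J$ that ends at its horizon and contains all birth times in its interior. In this subsection $\T$ is any tree near the fixed one \emph{whose vertices have distance at least $h^{1/4}$ from $\p\Om$}. All estimates are uniform in $h,t_0,V,\beta$ and $\T$. A function is \emph{negligible} if all its derivatives are $O(h^N)$ for every $N$.

A \emph{packet} along a line $\ell(s)=x_0+s\xi$ is a function
$$
w(s,x)=e^{i\phi_\xi(s,x)/h}A\big(s,h^{-1/2}(x-\ell(s))\big),\qquad \phi_\xi=\xi\cdot x-\tfrac12|\xi|^2s,
$$
whose \emph{profile} $A(s,\cdot)$ is bounded in the Schwartz space $\Sch(\R^n)$. Each derivative of the packets below is bounded by a power of $h^{-1}$. They are negligible where $|x-\ell(s)|\ge ch^{1/3}$, for any $c>0$.

A direct computation shows that $P$ acts on the profile as
$$
i\p_s+\tfrac12\Delta_y+V(t_0+hs/2,\ell(s)+h^{1/2}y).
$$
The propagator $\mathcal U(s,s')$ of this operator is uniformly bounded on $\Sch$. This follows by commuting with $y^\alpha\p_y^{\alpha'}$ and applying Gronwall's inequality. By Duhamel's formula,
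\begin{equation}\label{prop}
\mathcal U(s,s')A=\exp\Big(i\int_{s'}^sV(t_0,\ell(r))\,dr\Big)e^{i(s-s')\Delta/2}A+O_\Sch(h^{1/2}).
\end{equation}
We call $w$ \emph{free} if $Pw=0$ in $J\times\R^n$. A free packet is determined by its profile at one time.

Suppose that $\ell$ crosses $\p\Om$ transversally at $x_r$ at time $r$, and let $\nu=\nu(x_r)$. Write the nearby boundary points as $x_r+x'+\psi(x')\nu$ with $x'\perp\nu$, and let $\psi_2$ be the quadratic part of $\psi$. Put
$$
(\sigma,v)=h^{-1/2}(s-r,x'),\qquad e_r=\chi(h^{1/6}\sigma,h^{1/6}v)\exp\big(ih^{-1/2}(\xi\cdot v-\tfrac12|\xi|^2\sigma)\big),
$$
where $\chi\in C_c^\infty$ equals one on the unit ball. The function $e_r$ is unchanged if $\xi$ is replaced by its mirror image. By transversality, the formula
$$
\mathcal T_\xi A(\sigma,v)=e^{i\phi_\xi(r,x_r)/h}e^{i(\xi\cdot\nu)\psi_2(v)}A(v-\sigma\xi)
$$
defines an isomorphism $\Sch(\R^n)\to\Sch(\R\times\nu^\perp)$. It is uniformly bounded, and so is its inverse.

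\begin{lemma}[Boundary values]\label{lem:trace}
For $|s-r|\le2h^{1/3}$, the boundary value of a free packet along $\ell$ equals $e_rB$ up to a negligible function, where $B=\mathcal T_\xi A(r)+O_\Sch(h^{1/2})$. Every $B$ bounded in $\Sch$ occurs in this way.
\end{lemma}

\begin{proof}
By transversality, the packet is negligible on the part of the boundary where the cutoff in $e_r$ is not one. Elsewhere we can take
$$
B=e^{i\phi_\xi(r,x_r)/h}e^{i(\xi\cdot\nu)\psi(h^{1/2}v)/h}A\big(r+h^{1/2}\sigma,\ v-\sigma\xi+h^{-1/2}\psi(h^{1/2}v)\nu\big),
$$
multiplied by a larger cutoff of the same type. On the support of that cutoff, $h^{-1/2}\psi(h^{1/2}v)=O(h^{1/6})$. Taylor's formula therefore gives $B=(\mathcal T_\xi+h^{1/2}\mathcal E)A(r)$, with $\mathcal E$ linear and uniformly bounded on $\Sch$. To realize a given $B$, take for $A(r)$ an asymptotic sum of $\sum_j(-h^{1/2}\mathcal T_\xi^{-1}\mathcal E)^j\mathcal T_\xi^{-1}B$.
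\end{proof}

\begin{lemma}[Collisions]\label{lem:collision}
Let $w',w''$ be free packets, with profiles $A',A''$, along lines that pass through $x_r$ at time $r$ with nonzero velocities $\xi'\perp\xi''$. There is a packet $w$ along $\ell(s)=x_r+(s-r)(\xi'+\xi'')$ such that $Pw=-h^{-1/2}\beta w'w''$. It is negligible for $s\le r-h^{1/3}$. For $s\ge r+h^{1/3}$ it differs negligibly from a free packet whose profile at time $r$ is
\begin{equation}\label{coll}
i\beta(t_0,x_r)\int_\R A'(r,y+\sigma\xi'')A''(r,y+\sigma\xi')\,d\sigma+O_\Sch(h^{1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Orthogonality gives $\phi_{\xi'}+\phi_{\xi''}=\phi_{\xi'+\xi''}$. With $\sigma=h^{-1/2}(s-r)$, the product $\beta w'w''$ is therefore a packet along $\ell$ with profile
$$
B(s,y)=\beta(t_0+hs/2,\ell(s)+h^{1/2}y)\,A'(s,y+\sigma\xi'')A''(s,y+\sigma\xi').
$$
Since $\xi'\ne\xi''$, every Schwartz seminorm of $B(s)$ decays rapidly in $\sigma$. Let $w$ have the profile $ih^{-1/2}\int_{\min J}^s\mathcal U(s,s')B(s')\,ds'$, and define the free packet by integrating over all of $J$. The substitution $s'=r+h^{1/2}\sigma$ and Taylor's formula give all the assertions.
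\end{proof}

At the birth of the leaf $j$, define the boundary datum $F_j=e_re^{-\sigma^2-|v|^2}$. It is supported over $\Gamma_D$ and does not depend on $V$ or $\beta$. For every nonempty $I\subset\{1,\dots,m\}$, node or not, let $U_I$ be the solution in $J\times\Om$, with zero initial value, of
\begin{equation}\label{system}
PU_I=-h^{-1/2}\beta\sum_{\{K,K'\}}U_KU_{K'} .
\end{equation}
The sum runs over the unordered partitions of $I$ into two nonempty sets. The boundary value is $F_j$ if $I=\{j\}$, and zero if $|I|\ge2$. Let $U$ be the function belonging to the root, and put $\Sigma_*=\{|s-s_*|\le h^{1/3}\}\times\Gamma_N$.

\begin{proposition}\label{prop:signal}
There is a function $\Psi$, independent of $V$ and $\beta$, with $c\le\|\Psi\|_{L^2(\Sigma_*)}\le C$ and
$$
\|h^{1-n/4}\p_\nu U-W(V,\beta)\Psi\|_{L^2(\Sigma_*)}\le Ch^{1/2},
$$
where
$$
W(V,\beta)=\exp\Big(i\int_\T V(t_0,\cdot)\Big)\prod_{\rm vertices}\beta(t_0,x_I).
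$$
\end{proposition}

\begin{proof}
We construct an approximate solution $v_I$ for each node, starting with the leaves. Let $r_0=s_I$, and let $r_1<r_2<\dots$ be the later reflection times of $\gamma_I$. Let $\ell_k$ be the line followed after time $r_k$.

For a leaf $j$, let $w_0$ be a free packet along $\ell_0$ with boundary value $F_j$ near $r_0$, up to a negligible error. For any other node, let $w_0$ be given by Lemma~\ref{lem:collision}, applied to the packets $w',w''$ carried by the parents at time $s_I$. After time $s_I+h^{1/3}$ we identify this $w_0$ with its free packet. By Lemma~\ref{lem:trace}, we can choose free packets $w_k$ along $\ell_k$ such that $w_{k-1}+w_k$ is negligible on $\p\Om$ for $|s-r_k|\le2h^{1/3}$. Put
$$
v_I=\sum_k\vartheta_k(s)w_k .
$$
Here $\vartheta_k=1$ on $[r_k-h^{1/3},r_{k+1}+h^{1/3}]$, and $\vartheta_k$ vanishes at distance $h^{1/3}$ from this interval. Its derivatives are bounded by powers of $h^{-1}$. The last cutoff equals one up to the horizon.

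By the assumption on the vertices, the three rays at a vertex have no reflection within time $ch^{1/4}$ of the collision. Where $\vartheta_k'\ne0$, either $\ell_k(s)$ is outside $\overline\Om$ at distance at least $ch^{1/3}$, or $w_0$ is not yet born. So the terms $\vartheta_k'w_k$ are negligible in $\overline\Om$. Together with \eqref{sep1}, this shows the following, up to negligible errors:
\begin{itemize}
\item $v_I$ has the same boundary value as $U_I$;
\item $Pv_I=0$ for a leaf, and $Pv_I=-h^{-1/2}\beta w'w''$ otherwise;
\item $v_I$ vanishes outside a $Ch^{1/3}$-neighborhood of the graph of $\gamma_I$.
\end{itemize}
By \eqref{sep2}, $v_{I'}v_{I''}-w'w''$ is negligible, and so is $v_Iv_K$ for all other disjoint nodes $I,K$. Set $v_I=0$ if $I$ is not a node. Then the $v_I$ solve \eqref{system} up to negligible errors. Proposition~\ref{prop:linear}, Sobolev embedding and induction on $|I|$ show that every $U_I-v_I$ is negligible.

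Call a profile $ae^{-Hy\cdot y}$ a \emph{Gaussian} if $(a,H)$ is independent of $V,\beta$ and stays in a compact subset of $\{a\ne0,\ \operatorname{Re}H>0\}$. Gaussians are preserved by $e^{is\Delta/2}$ and by $\mathcal T_\xi^{\pm1}$. They are also preserved by the integral in \eqref{coll}, whose integrand is a decaying Gaussian in $(y,\sigma)$. By \eqref{prop}, Lemma~\ref{lem:trace} and \eqref{coll}, the root packet $w$ arriving at time $s_*$ has the profile $W(V,\beta)G+O_\Sch(h^{1/2})$, with $G$ a Gaussian.

Let $\xi$ be its velocity, and let $\nu$ be the normal at the point of arrival. The reflected packet has the opposite boundary value and the opposite normal velocity. Hence on $\Sigma_*$, up to a negligible function,
$$
h\p_\nu U=e_{s_*}\big(2i(\xi\cdot\nu)W(V,\beta)\mathcal T_\xi G+O_\Sch(h^{1/2})\big).
$$
Take $\Psi=2i(\xi\cdot\nu)h^{-n/4}e_{s_*}\mathcal T_\xi G$. The norm estimates follow on passing to the variables $(\sigma,v)$.
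\end{proof}

\subsection{Higher order linearization}
We now compare two sets of coefficients. For $M>0$ and $\eps\in(0,1)$ put
$$
E_1=h^{-M}\delta+h^{1/2}X^{1-\eps}+hY^{1-\eps},\qquad E_2=h^{-M}\delta+h^{-1}X^{1-\eps}+h^{1/2}Y^{1-\eps}.
$$

\begin{proposition}\label{prop:law}
Fix a complete tree with $m\ge2$ leaves. There is $M=M(m,n,\kappa)$ with the following property. For every $\eps$, for small $h$, and uniformly in the $t_0$ and $\T$ considered above,
\begin{align}
\Big|\prod\beta_1(t_0,x_I)-\prod\beta_2(t_0,x_I)\Big|&\le C_\eps E_1,\label{law1}\\
\Big|\prod\beta_1(t_0,x_I)\Big|\,\Big|\int_\T(q_1-q_2)(t_0,\cdot)\Big|&\le C_\eps E_2 .\label{law2}
\end{align}
\end{proposition}

\begin{proof}
Let $f_j$ be $F_j$ written in the variable $t$. Then $\|f_j\|_{H^{2\kappa+3/2}(\Sigma)}\le Ch^{-4\kappa-4}$. Let $u$ solve \eqref{NLS} with $f=\sum\epsilon_jf_j$. Differentiating the equation shows that
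$$
\Big(\prod_{j\in I}\p_{\epsilon_j}\Big)u\Big|_{\epsilon=0}=h^{3(|I|-1)/2}U_I,
$$
where $U_I$ solves \eqref{system} with $V=hq/2$. Let $U^{(j)}$ be the root function for $(V_j,\beta_j)=(hq_j/2,\beta_j)$. Cauchy's inequality on the polydisc $|\epsilon_j|\le\lambda/(m\|f_j\|)$ gives
\begin{equation}\label{data}
h^{1-n/4}\|\p_\nu U^{(1)}-\p_\nu U^{(2)}\|_{L^2(\Sigma_*)}\le Ch^{-M}\delta .
\end{equation}

Put $\eta=X^{1-\eps}+hY^{1-\eps}$, which we may assume positive. By \eqref{interp}, the pairs
$$
(V_2,\beta_2)+\zeta\eta^{-1}(V_1-V_2,\beta_1-\beta_2)
$$
form a bounded set in $C^\infty$ when $\zeta$ ranges over any fixed complex disc. The remainder $h^{1-n/4}\p_\nu U-W\Psi$ of these pairs is holomorphic in $\zeta$. By Proposition~\ref{prop:signal} it is $O(h^{1/2})$. By Cauchy's inequality, its values at $\zeta=0$ and $\zeta=\eta$ differ by $O(h^{1/2}\eta)$. With \eqref{data}, we get
$$
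|W(V_1,\beta_1)-W(V_2,\beta_2)|\le C(h^{-M}\delta+h^{1/2}X^{1-\eps}+h^{3/2}Y^{1-\eps}).
$$
The two exponential factors are $1+O(h)$. Their difference is comparable in modulus to $h|\int_\T(q_1-q_2)|\le ChY$. This gives \eqref{law1}. Since the two products differ by $O(X)$, it also gives \eqref{law2}, after increasing $M$ by one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
First let $\Om$ be convex, $x\in\overline\Om$ and $y\in\Gamma_N\setminus\{x\}$. Let $p$ maximize $|p-x|+|p-y|$ over $\overline\Om$. Then $p\notin[x,y]$, so the gradient at $p$ is nonzero. It follows that $p\in\p\Om$ and that the gradient is a positive multiple of $\nu(p)$. Thus the path $x,p,y$ obeys the law of reflection and is transversal at $p$. By convexity, its two open sides lie in $\Om$ and are transversal at any endpoint on $\p\Om$. So $\Gamma_N$ illuminates $\overline\Om$.

Now assume illumination and fix $x_0\in\overline\Om$. There is a state $(x_0,\omega_1)$, with $|\omega_1|=1$, whose ray reaches $\Gamma_N$. Starting the ray at its last visit to $x_0$, we may assume that it does not return there. These properties survive a small change of $\omega_1$.

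Choose a unit vector $\omega_2\perp\omega_1$ such that $(x_0,\omega_2)$ is a state. This is possible after such a change. By Sard's theorem, almost every half-line from $x_0$ is transversal to $\p\Om\setminus\{x_0\}$. So we can arrange that the rays $\gamma_1,\gamma_2$ with states $(x_0,\omega_1)$, $(x_0,\mu\omega_2)$ at time zero come transversally from the boundary along straight segments.

During the life of $\gamma_1$ we have $|\gamma_1(s)-x_0|\ge c|s|$ and $|\gamma_2(s)-x_0|\le\mu|s|$. For small $\mu>0$ the two rays therefore meet only at time zero, and the ray with state $(x_0,\omega_1+\mu\omega_2)$ reaches $\Gamma_N$. We have found a complete tree whose only vertex is $x_0$. Every point near $x_0$ is the vertex of a nearby tree.

By \eqref{law1} and compactness, $|\beta_1-\beta_2|(t_0,x)\le CE_1$ whenever $\dist(x,\p\Om)\ge h^{1/4}$. Every point of $\overline Q$ is within $Ch^{1/4}$ of such a point $(t_0,x)$. Hence \eqref{interp} gives
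$$
X\le C_\eps(h^{-M}\delta+h^{1/4}X^{1-\eps}+hY^{1-\eps}).
$$
If $Y=0$, apply \eqref{absorb} and let $\eps$ be small. In general $X\le C(h^{-M}\delta+h^{1/4})$, so $X\le C\delta^{1/(4M+1)}$. \qed

\section{Proof of Theorem \ref{thm:B} and Theorem \ref{thm:C}}\label{sec:B}

\subsection{Backward splitting of rays}
Let $\mathcal R$ be the set of rays defined for all real times. Almost every $(x,\xi)\in\Om\times\R^n$ is the state of such a ray, and the billiard flow preserves Lebesgue measure \cite[Chapter~6]{CFS}. This gives a measure on $\mathcal R$ that is invariant under time shifts.

We build trees backward from the root. Follow a ray backward from a given state for a length $l>0$, to an interior state $(y,\zeta)$. Choose a unit vector $\omega$ neither parallel nor orthogonal to $\zeta$. \emph{Split} the ray into two parents with the states $(y,\zeta')$ and $(y,\zeta'')$, where
$$
\zeta'=(\zeta\cdot\omega)\omega,\qquad \zeta''=\zeta-\zeta' .
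$$
Each of $\zeta',\zeta''$ is a locally diffeomorphic function of $\omega$, with values in the sphere of diameter $[0,\zeta]$ minus its poles $0,\zeta$. The parents can be split in turn. For a fixed family of nodes, the result depends on parameters $(l_I,\omega_I)$, and it is defined on an open set of them. Multiplying the initial velocity by a positive number only rescales time.

A ray depending on parameters is \emph{generic} if, for every null set $\mathcal N\subset\mathcal R$, it extends to an element of $\mathcal R\setminus\mathcal N$ for almost all parameters. The \emph{branch} of a node consists of the nodes contained in it.

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item[(a)] The parents of a generic ray are generic. The grandparents of a fixed ray are generic, provided there is no reflection between the two splittings.
\item[(b)] For almost all parameters, a generic ray does not meet a given ray.
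\item[(c)] Suppose a ray is split at $y$ at time $s_0$, and a given ray is not at $y$ at that time. For almost every $\omega$, the straight lines of the parents do not meet the given ray.
\item[(d)] Let the ray of a node $K$ be generic, with parents $K_1,K_2$. For almost all parameters, no ray in the branch of $K_1$ meets a ray in the branch of $K_2$, except for the collision at time $s_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At a fixed time, $(y,\zeta,\omega)\mapsto(y,\zeta')$ is a submersion, and likewise for $\zeta''$. So preimages of null sets are null. The first claim follows from Fubini's theorem.

For the second, split the line $x+s\xi$ at time $s_1$, and split the parent with velocity $\xi_1$ at time $s_2<s_1$. A grandparent follows the line $y+s\xi_2$, where
$$
y=x+s_1(\xi-\xi_1)+s_2(\xi_1-\xi_2),\qquad \xi_1\cdot(\xi-\xi_1)=\xi_2\cdot(\xi_1-\xi_2)=0 .
$$
There are $2n$ parameters, so it suffices to show that the map to $(y,\xi_2)$ has injective differential almost everywhere. A vector in its kernel satisfies $\dot\xi_2=0$ and
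$$
\dot\xi_1\cdot(\xi-2\xi_1)=\dot\xi_1\cdot\xi_2=0,\qquad \dot s_1(\xi-\xi_1)+\dot s_2(\xi_1-\xi_2)+(s_2-s_1)\dot\xi_1=0 .
$$
Unless $\xi_2$ lies in one of two hyperplanes, both $(\xi-\xi_1)\cdot\xi_2$ and $(\xi_1-\xi_2)\cdot(\xi-2\xi_1)$ are nonzero. The scalar product of the last equation with $\xi_2$ then gives $\dot s_1=0$. The product with $\xi-2\xi_1$ gives $\dot s_2=0$. Hence $\dot\xi_1=0$.

(b) The rays that meet a given ray are parametrized by the time of meeting and the velocity. They form a countable union of Lipschitz images of sets of dimension $n+1<2n$.

(c) If $y+(s-s_0)\zeta'$ meets a straight piece $p+s\eta$ of the given ray, then
\begin{equation}\label{line}
\zeta'\in\eta+\R\,(p+s_0\eta-y).
\end{equation}
A line contains at most two points of a sphere.

(d) By Fubini's theorem we may fix $s_K=0$ and let the state of $K$ at that time vary freely. By (a), we may assume that all rays belong to $\mathcal R$. Let $I_j$ be in the branch of $K_j$.

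We claim that, for almost all parameters, the traces of $\gamma_{I_1}$ and $\gamma_{I_2}$ have no common segment. Two rays with a common segment have the same trace. If $I_j=K_j$ for both $j$, this forces $\gamma_{K_1}$ to cross itself at a right angle at $x_K$. A ray has countably many transversal self-crossings, so this is a null event.

Otherwise, say $I_1\ne K_1$. Let $I_1$ be split off at $y$ at time $s<0$, with velocity $\zeta'$. Vary only the direction of this splitting. Then $\gamma_{I_2}$ is fixed and passes through $y$ in countably many directions, and the claim follows.

In this second case we also have $\gamma_{I_1}(0)\ne\gamma_{I_2}(0)$ almost surely. Indeed, equality makes $|s||\zeta'|$ the length of a billiard path between two fixed points $y,y'$. Such lengths are critical values of the functions $|y-p_1|+|p_1-p_2|+\dots+|p_k-y'|$ of $k\ge0$ boundary points. They form a null set by Sard's theorem. Moreover, $|\zeta'|$ has no critical point on the sphere minus its poles.

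Finally, use as parameters $x_K$, the directions of $K_1,K_2$, their speeds $a_1,a_2$, and the parameters within the two branches. Then $\gamma_{I_j}(s)=\tilde\gamma_j(a_js)$, with $\tilde\gamma_j$ independent of $a_1,a_2$. If there is no common segment, the equation $\tilde\gamma_1(s_1)=\tilde\gamma_2(s_2)$ has countably many solutions. So a meeting at a time $s\ne0$ occurs for only countably many ratios $a_1/a_2$.
\end{proof}

A \emph{history} of an interior state is a finite, possibly empty, succession of splittings after which every leaf, followed backward, reaches $\Gamma_D$. Being a history is an open condition on the state and the parameters.

\begin{lemma}\label{lem:history}
For almost every ray in $\mathcal R$, all interior states have a history.
\end{lemma}

\begin{proof}
The set $\mathcal G$ of states with a history is open and invariant under the forward flow. Apply Poincar\'e's recurrence theorem, backward in time, on the sets $|\xi|\le R$. It shows that almost every ray with one state in $\mathcal G$ has all its interior states in $\mathcal G$. Let $D$ be the open set of points of $\Om$ near which almost all states lie in $\mathcal G$. It suffices to prove that $D=\Om$.

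Let $x_0\in\Om$ and $|e|=1$. Suppose that every half-line starting near $x_0$, with unit direction $\omega$ satisfying $\omega\cdot e\ge1/2$, has one of two properties. Either it enters $D$ before reaching $\p\Om$, or it first meets $\p\Om$ transversally in $\Gamma_D$. We show that $x_0\in D$.

By the first paragraph, almost every state near $x_0$ with velocity in the double cone $|\zeta\cdot e|>|\zeta|/2$ lies in $\mathcal G$. Every $\zeta\ne0$ has an open set of splittings with both parts in this double cone. To see this, take a plane containing $\zeta$ and $e$, and orthogonal axes in it at an angle close to $\pi/4$ from $e$. For almost every $(y,\zeta)$ with $y$ near $x_0$, almost every such splitting has both parents in $\mathcal G$. Then $(y+l\zeta/|\zeta|,\zeta)\in\mathcal G$ for small $l>0$, and so $x_0\in D$.

The hypothesis holds for $x_0=p-d\nu(p)$ and $e=\nu(p)$, where $p\in\Gamma_D$ and $d>0$ is small. So $D\neq\emptyset$. If $D\ne\Om$, connectedness gives an open ball contained in $D$, with closure in $\Om$, that has a boundary point $x_0\notin D$. The hypothesis holds at $x_0$ with $e$ the inner normal of the ball. This is a contradiction.
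\end{proof}

\subsection{Emitters and detectors}
Fix $t_*\in[0,T]$ and a function $\beta_*$ satisfying \eqref{finite}. Let $Z\subset\overline\Om$ be the zero set of $b=\beta_*(t_*,\cdot)$. It is closed. It is also null, since it lies in a countable union of hypersurfaces.

A state $(x,\xi)$ is \emph{admissible} if $(\xi\cdot\nabla)^jb(x)\ne0$ for some $j\ge0$. For $x\in\p\Om$ we require the same of the mirror image of $\xi$. The admissible states form an open set $\mathcal P$ of states, which contains all states over $\overline\Om\setminus Z$. By \eqref{finite}, it contains almost every state over each point. The ray of an admissible state is outside $Z$ at all small nonzero times.

An \emph{emitter} for $z\in\mathcal P$ is a tree with positive horizon whose root has the state $z$ at time zero. We require all its vertices to lie in $\Om\setminus Z$, except possibly the vertex of the root if the root is born at time zero. The emitter is \emph{proper} if the root is born earlier. By keeping the splitting parameters of a proper emitter for $z$, we obtain nearby proper emitters for all states near $z$.

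\begin{lemma}\label{lem:emit}
Let $z=(x,\xi)\in\mathcal P$. Let $\mathcal F$ be a finite family of rays, none of which has the state $z$ at time zero. Then $z$ has a proper emitter whose rays do not meet those of $\mathcal F$, except possibly for the root at times $s\ge0$. If $x\in\Om$, the horizon can be any $S>0$ with $|\xi|S<\dist(x,\p\Om)$.
\end{lemma}

\begin{proof}
Give the root level $0$, its parents level $1$, and so on. We split all nodes of level at most $3$, using small lengths. If the root is born at a small enough negative time, its vertex is outside $Z$ and it does not meet $\mathcal F$ before time zero.

We arrange that the rays of levels $1,2,3$ stay in $\Om$, and hence are straight, up to the horizon. For $x\in\Om$ this is automatic, because they are slower than the root.

Let $x\in\p\Om$ and $\nu=\nu(x)$. A vector $\zeta$ with $\zeta\cdot\nu>0$ can be split into two vectors with positive $\nu$-components, by choosing a quadrant that contains $\zeta$ and $\nu$. With such splittings, the velocities of levels $1,2,3$ have $\nu$-components less than $\xi\cdot\nu$. Let the root be born at time $-s_0$, and take the other lengths and $S$ much smaller than $s_0$. Up to time $S$ these rays satisfy $(\gamma(s)-x)\cdot\nu\le-cs_0$ and $|\gamma(s)-x|\le Cs_0$. So they stay in $\Om$ if $s_0$ is small.

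These are open conditions on the parameters. By Lemma~\ref{lem:generic}(a), all rays of level at least $2$ are generic. By Lemma~\ref{lem:history}, we can choose the splittings so that all rays of level $4$ have histories. We thus obtain a family of nodes and a nonempty open set of parameters on which all leaves come from $\Gamma_D$. We show that almost every parameter in this set gives the required emitter.

Generic rays extend to the horizon and spend a null set of time in $Z$. So the vertices of level at least $2$ avoid $Z$. Those of level $1$ avoid $Z$ by integration in polar coordinates. The rays of level $1$ avoid $\mathcal F$ by Lemma~\ref{lem:generic}(c), and those of higher level by (b).

It remains to check (T3). Let $I_1,I_2$ be disjoint nodes. Let $K$, of level $k$, be the smallest node containing both, with parents $K_j\supset I_j$. If $k\ge2$, apply Lemma~\ref{lem:generic}(d). If $k\le1$, there are three cases.
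\begin{itemize}
\item One node, say $I_1$, has level at least $k+3$. Vary only the parameters in the branch of $K_1$. Then $\gamma_{I_2}$ is fixed and $\gamma_{I_1}$ is generic by (a), so (b) applies.
\item Both have level at most $k+2$, and one, say $I_1$, is a parent of $K_1$. Both rays are straight. The velocity of $I_2$ has a positive scalar product with that of $K_2$, so it differs from that of $K_1$. Hence for all but one value of $l_{K_1}$, the ray $\gamma_{I_2}$ is not at $x_{K_1}$ at time $s_{K_1}$. Now (c) applies.
\item $I_j=K_j$ for both $j$. These straight rays meet only at time $s_K$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:detect}
Let $\T$ and $\tilde\T$ be emitters for the same $z\in\mathcal P$. After their horizons are shortened, one and the same family of additional rays, with all new vertices in $\Om\setminus Z$, turns each of them into a complete tree.
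\end{lemma}

\begin{proof}
Choose a common horizon $S$ so small that the root is in $\Om\setminus Z$ during $(0,S]$. Let $(x_0,\xi_0)$ be its state at time $s_0=S/2$.

\emph{Step 1: a path to $\Gamma_N$.} We look for a polygonal motion in $\Om$ that starts from $(x_0,\xi_0)$ at time $s_0$ and hits $\Gamma_N$ transversally at a time $s_*<S$. At its corners $x_1,\dots,x_k$, reached at times $s_1<\dots<s_k$, the velocity is to jump from $\xi_{j-1}$ to $\xi_j=\xi_{j-1}+\eta_j$, where $0\ne\eta_j\perp\xi_{j-1}$. We also require
\begin{equation}\label{short}
\max\{|\xi_{j-1}|,|\eta_j|\}(s_*-s_j)<\dist(x_j,\p\Om),\qquad 1\le j\le k.
\end{equation}

Fix $p\in\Gamma_N$. Take $d>0$ so small that $\Om^d=\{x\in\Om:\dist(x,\p\Om)\ge d\}$ is path connected and contains $x_0$ and $p-d\nu(p)$. For small $\rho>0$ there is a polygon with the following properties. It starts at $x_0$ in the direction $\xi_0$. It has at least $1/\rho$ corners, all within $\rho$ of $\Om^d$, and all its turning angles lie in $[\pi/4,\pi/3]$. Its last side has the direction $\nu(p)$, ends in $\Gamma_N$ and has length at most $d+C\rho$. All other sides have length at most $\rho$.

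To construct it, start from any polygon with short sides from $x_0$ to $p-d\nu(p)$. Replace each change of direction, by an angle $\alpha$, with a planar rotation by $\alpha+2\pi$ made along very short sides. This is possible because every angle larger than $\pi$ is a sum of angles in $[\pi/4,\pi/3]$.

The turning angles determine the speeds. We have $|\xi_j|\ge\sqrt2|\xi_{j-1}|$ and $\max\{|\xi_{j-1}|,|\eta_j|\}\le\frac{\sqrt3}2|\xi_j|$. Summing a geometric series gives
$$
|\xi_j|(s_*-s_j)\le4\rho+2^{-(k-j)/2}(d+C\rho).
$$
For small $\rho$ this yields \eqref{short}, and the case $j=0$ yields $s_*<S$. All the required properties survive small changes of the $s_j$ and $\eta_j$.

Take the new horizon slightly larger than $s_*$. Let $\sigma_j$ and $\tau_j$ be the rays that start at $x_j$ at time $s_j$ with velocities $\xi_j$ and $\eta_j$. Let $\sigma_0$ be the root of $\T$. By \eqref{short}, these rays are straight from time $s_0$ to the horizon, apart from the last reflection of $\sigma_k$.

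\emph{Step 2: general position.} For $j=1,\dots,k$ in turn, we perturb $s_j$ and $\eta_j$. We want $x_j\notin Z$. We also want $\tau_j$ not to meet the non-root rays of $\T$ and $\tilde\T$, the rays $\tau_i$ with $i<j$, or the rays $\sigma_i$ with $i<j-1$.

All these rays are slower than $\sigma_{j-1}$, so they meet it at finitely many times. We choose $s_j$ different from those times. As in \eqref{line}, each straight piece $y+s\zeta$ of these rays excludes only those $\eta_j$ that lie in $\zeta+\R(y+s_j\zeta-x_j)$. This set lies in $\xi_{j-1}^\perp$ only if $(y-x_j)\perp\xi_{j-1}$, which excludes one more value of $s_j$. Otherwise it has at most one point in $\xi_{j-1}^\perp$.

Finally, for almost every $\eta_j$ the ray $\sigma_j$ spends a null set of time in $Z$. So the next corner can also be chosen outside $Z$.

\emph{Step 3: the helpers.} For $j=1,\dots,k$ in turn, apply Lemma~\ref{lem:emit} to $(x_j,\eta_j)$ at time $s_j$. By \eqref{short}, we may use the common horizon. Let $\mathcal F$ consist of the rays of $\T$ and $\tilde\T$, all the $\sigma_i$, the $\tau_i$ with $i\ne j$, and the rays of the emitters already constructed. Only $\sigma_{j-1}$ and $\sigma_j$ among these are at $x_j$ at time $s_j$, so the lemma applies. It gives an emitter whose root prolongs $\tau_j$ backward. Declare this root and $\sigma_{j-1}$ to be the parents of $\sigma_j$. Condition (T3) holds by construction.
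\end{proof}

The additional rays can be adjusted to any state near $z$. Keep the times $s_j$, project each $\eta_j$ onto the new hyperplane $\xi_{j-1}^\perp$, and keep the splitting parameters of the helpers. So two emitters near $\T$ and $\tilde\T$, for one and the same state, have a common completion near the one above.

\subsection{Proof of the stability estimate (Theorem \ref{thm:B})}
We may assume that $\mathcal B$ is closed, hence compact. Fix $t_*$ and $\beta_*\in\mathcal B$ as above, and let $(t_0,\beta_1)$ be close to $(t_*,\beta_*)$. Put
$$
\Om_h=\{x\in\Om:\ \dist(x,\p\Om)\ge h^{1/4},\ |\beta_1(t_0,x)|\ge h^{1/8}\}.
$$
On $\Om_h$ define $a=\log(\beta_2/\beta_1)(t_0,\cdot)\in\mathbb C/2\pi i\mathbb Z$, with the convention $a=1$ where $\beta_2=0$. We measure elements of this group by $|a|=\min\{1,\dist(a,2\pi i\mathbb Z)\}$, which is subadditive. Then
\begin{equation}\label{abeta}
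|\beta_1-\beta_2|(t_0,x)\le C|a(x)|.
\end{equation}
Put $g=(q_1-q_2)(t_0,\cdot)$, and give a tree the two weights
$$
\Theta_1(\T)=\sum_{\rm vertices}a(x_I),\qquad \Theta_2(\T)=\int_\T g .
$$
For an emitter, the integral along the root is taken up to time zero.

In a statement about $\Theta_j$, the symbol $\approx$ means that the two sides differ by at most $C_\eps h^{-1/8}E_j$, for every $\eps$ and all small $h$. This is to hold uniformly near the given states or trees, and for $(t_0,\beta_1)$ near $(t_*,\beta_*)$. The neighborhoods and the exponent $M$ do not depend on $\eps$.

\emph{Step 1: the weight of an emitter depends only on its state.} Fix a complete tree with at most one vertex outside $\Om\setminus Z$. On nearby trees with vertices in $\Om_h$ we have $|\prod\beta_1(t_0,x_I)|\ge ch^{1/8}$. Proposition~\ref{prop:law} therefore gives $\Theta_j\approx0$ for $j=1,2$. This remains true if $\beta_2$ vanishes at a vertex, since then \eqref{law1} gives $1\le Ch^{-1/8}E_1$.

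Cover $\mathcal P$ by a locally finite sequence of compact sets, on each of which a fixed choice of splitting parameters gives proper emitters. Let $\T_z$ be the emitter from the first set containing $z$, and define $\Phi_j(z)=\Theta_j(\T_z)$. For $z'$ near $z$, the tree $\T_{z'}$ is near one of finitely many emitters for $z$.

Now let $\T$ be any emitter for $z$. Let $\T'$ be a nearby emitter, for a state $z'$, with vertices in $\Om_h$. By Lemma~\ref{lem:detect} and the remark after it, $\T'$ and $\T_{z'}$ have a common completion. The weights of the two complete trees differ by $\Theta_j(\T')-\Phi_j(z')$. Hence
\begin{equation}\label{welldef}
\Theta_j(\T')\approx\Phi_j(z').
\end{equation}

\emph{Step 2: three identities.} Rescaling time in an emitter gives, for $\mu>0$,
\begin{equation}\label{scale}
\Phi_1(x,\mu\xi)\approx\Phi_1(x,\xi),\qquad \Phi_2(x,\mu\xi)\approx\mu^{-1}\Phi_2(x,\xi).
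\end{equation}
Shifting time gives, near any admissible state and for small $s\ge0$,
\begin{equation}\label{transport}
\Phi_1(x,\xi)\approx\Phi_1(x-s\xi,\xi),\qquad \Phi_2(x,\xi)\approx\Phi_2(x-s\xi,\xi)+\int_0^sg(x-r\xi)\,dr .
\end{equation}

Next let $\xi'\perp\xi''$, and let $(x,\xi')$, $(x,\xi'')$ and $(x,\xi'+\xi'')$ be admissible states. By Lemma~\ref{lem:emit}, choose an emitter for $(x,\xi')$ that avoids a short piece of the ray of $(x,\xi'')$. Then choose an emitter for $(x,\xi'')$ that avoids the first emitter. For a small horizon, joining their roots at time zero gives an emitter for $(x,\xi'+\xi'')$. Apply \eqref{welldef} to these three emitters. For all nearby orthogonal configurations with base point in $\Om_h$, we get
\begin{equation}\label{add}
\begin{aligned}
\Phi_1(x,\xi'+\xi'')&\approx\Phi_1(x,\xi')+\Phi_1(x,\xi'')+a(x),\\
\Phi_2(x,\xi'+\xi'')&\approx\Phi_2(x,\xi')+\Phi_2(x,\xi'').
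\end{aligned}
\end{equation}

\emph{Step 3: the coefficient $\beta$.} Let $\mathcal K$ be the set of admissible states near which $\Phi_1\approx0$. It contains states over $\Om\setminus Z$ that come straight from $\Gamma_D$, because these have emitters without vertices. By \eqref{transport}, a segment of admissible states lies either entirely in $\mathcal K$ or entirely outside it.

Let $x\in\Om\setminus Z$ and $\xi\cdot\tilde\xi>0$. Both vectors lie in the open quadrant spanned by some orthonormal pair $\omega',\omega''$. By \eqref{add} and \eqref{scale},
$$
\Phi_1(x,\tilde\xi)\approx\Phi_1(x,\omega')+\Phi_1(x,\omega'')+a(x)\approx\Phi_1(x,\xi).
$$
This persists when $x$, $\tilde\xi$ and the pair are perturbed. So either all or none of the states over $x$ belong to $\mathcal K$.

Given $x_0\in\Om$, choose an admissible state $(x_0,e)$ and a small $l>0$ with $x_0+le\notin Z$. All points sufficiently near $x_0$ are joined to $x_0+le$ by segments of admissible states. Hence the alternative above is the same at all points of $\Om\setminus Z$ near $x_0$. Since $\Om$ is connected and $\Om\setminus Z$ is dense, $\mathcal K$ contains all states over $\Om\setminus Z$. By \eqref{transport}, $\mathcal K=\mathcal P$.

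At any $x_0\in\overline\Om$ there is an orthogonal pair to which \eqref{add} applies. Therefore
\begin{equation}\label{afinal}
a(x)\approx0\qquad\text{for }x\in\Om_h\text{ near }x_0 .
\end{equation}

\emph{Step 4: the potential $q$.} Fix $x_0\in\overline\Om$. Let $e(\alpha)$ be the unit vector at angle $\alpha$ in a plane. If $x_0\in\p\Om$, choose the plane and the angles so that $e(\pi/2)=\nu(x_0)$. Write $D(\alpha)=\Phi_2(x,e(\alpha))$. For $\alpha\in\{\pi/6,\pi/3\}$ and $\psi\in(\pi/3,2\pi/3)$, the identities \eqref{add} and \eqref{scale} read
$$
D(\psi)\approx\frac{D(\alpha)}{\cos(\psi-\alpha)}+\frac{D(\alpha+\pi/2)}{\sin(\psi-\alpha)} .
$$
The four coefficient functions of $\psi$ have different poles, so they are linearly independent. Choose four values of $\psi$ at which they form an invertible matrix. A small generic rotation of the plane makes the finitely many states involved admissible, which justifies these identities.

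Subtract the identities for the two values of $\alpha$ and invert the matrix. With $e=e(\pi/6)$, this gives $\Phi_2(x,e)\approx0$ for $x\in\Om_h$ near $x_0$.

Define $\Om_h'$ like $\Om_h$, with both thresholds doubled. If $x\in\Om_h'$ and $h$ is small, then $x-h^{1/4}e\in\Om_h$. By \eqref{transport} with $s=h^{1/4}$ and by \eqref{interp},
\begin{equation}\label{gfinal}
|g(x)|\le C_\eps(h^{-3/8}E_2+h^{1/4}Y^{1-\eps})\qquad\text{for }x\in\Om_h'\text{ near }x_0 .
\end{equation}

\emph{Step 5: conclusion.} By compactness in $x_0$ and in $(t_*,\beta_*)$, the estimates \eqref{afinal} and \eqref{gfinal} hold on all of $\Om_h'$. They hold for all $t_0\in[h^{1/2},T-h^{1/2}]$ and all $\beta_1\in\mathcal B$ satisfying \eqref{finite}, with a single exponent $M$.

For small $\rho$, every point of $\overline\Om$ is within $C\rho$ of a ball of radius $\rho$ whose distance from $\p\Om$ is at least $\rho$. By \eqref{finite}, Taylor's formula and the equivalence of norms on polynomials of degree $k_0$, this ball contains a point where $|\beta_1(t_0,\cdot)|\ge c\rho^{k_0}$. So every point of $\overline\Om$ is within $Ch^\mu$ of $\Om_h'$, where $\mu=1/(8k_0)$. Using \eqref{interp} and \eqref{abeta}, and increasing $M$, we obtain for every $\eps$ and all small $h$
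\begin{align}
X&\le C_\eps\big(h^{-M}\delta+h^\mu(X+Y)^{1-\eps}\big),\label{X}\\
Y&\le C_\eps\big(h^{-M}(\delta+X^{1-\eps})+h^\mu Y^{1-\eps}\big).\label{Y}
\end{align}
The quantities $X,Y,\delta$ are bounded, and $M,\mu$ do not depend on $\eps$. So \eqref{Y} and \eqref{absorb} give $Y\le C_\eps(\delta+X)^{1-\eps}$ for every $\eps$. Substituting this in \eqref{X}, we get for every $\eps$
$$
\delta+X\le C_\eps\big(h^{-M}\delta+h^\mu(\delta+X)^{1-\eps}\big).
$$
By \eqref{absorb}, $\delta+X\le C\delta^\theta$ for every $\theta<1$. The same bound follows for $Y$. \qed

\subsection{Proof of Theorem \ref{thm:C}}
\begin{proof}[Proof of (i)]
Take any sequence $f_k\in\mathcal S_\lambda$, and let $u_k,\tilde u_k$ be the solutions for the two pairs of coefficients. Then $w_k=e^k(\tilde u_k-u_k)$ has zero initial and boundary values, and
$$
(i\p_t+\Delta+q)w_k=-\beta(u_k+\tilde u_k)w_k-\cos(kx_1)\tilde u_k^2 .
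$$
Functions in $H^{2\kappa}(Q)$ are multipliers of $H^1(Q)$. For small $\lambda$, the last estimate of Proposition~\ref{prop:linear} therefore bounds $w_k$ in $H^1(Q)\cap L^2(0,T;H^2(\Om))$.

Along a subsequence, $u_k$ and $\tilde u_k$ converge uniformly and $w_k$ converges weakly. The last term of the equation tends weakly to zero. So the limit of $w_k$ solves a homogeneous problem with a bounded potential, and it vanishes. By the Aubin--Lions lemma, $w_k\to0$ in $L^2(0,T;H^{7/4}(\Om))$. Hence $\p_\nu w_k\to0$ in $L^2(\Sigma)$. This applies to every subsequence, so $e^k\delta_k\to0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $x=e^\varrho(\cos\vartheta,\sin\vartheta)$ with $0<\varrho<4$. Fix a nonzero $\chi\in C_c^\infty(3,4)$ with $0\le\chi\le1$. For $0<\eta\le1/2$ and a large integer $k$, let
$$
q=\eta e^{-2\varrho}\chi(\varrho)e^{ik(\varrho+\vartheta)} .
$$
The use of a one-sided angular frequency follows Mandache \cite{Man}.

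Apply the transform $\int_0^\infty e^{i\zeta t}(\cdot)\,dt$ on the line $\operatorname{Im}\zeta=1$. Let $D(\zeta)$ be the difference of the DN maps of $\Delta+\zeta+q$ and $\Delta+\zeta$ on the unit circle. Plancherel's theorem gives
\begin{equation}\label{planch}
\delta\le C\sup_{\operatorname{Im}\zeta=1}|\zeta|^{-2}\|D(\zeta)\|_{L^2\to L^2}.
\end{equation}

Put $L_m=\p_\varrho^2+\zeta e^{2\varrho}-m^2$. Taking imaginary parts shows that $\|u\|\le\|L_mu\|$ in $L^2(0,4)$ whenever $u(0)=u(4)=0$. Let $p_m$ solve $L_mp_m=0$ with $p_m(0)=1$ and $p_m(4)=0$. Comparison with the solution for $\zeta=0$ gives $\|p_m\|\le C|\zeta|$.

The Neumann series gives $D=\sum_{j\ge1}\eta^jD_j$, with $D_je^{im\vartheta}=-u_j'(0)e^{i(m+jk)\vartheta}$. Here $u_0=p_m$, and for $l\ge1$,
$$
L_{m+lk}u_l=-\chi e^{ik\varrho}u_{l-1},\qquad u_l(0)=u_l(4)=0 .
$$
Green's formula gives $u_j'(0)=-\int p_{m+jk}L_{m+jk}u_j\,d\varrho$. Therefore
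\begin{equation}\label{green}
|u_j'(0)|\le\|p_m\|_{L^2(3,4)}\|p_{m+jk}\|_{L^2(3,4)}\le C|\zeta|^2 .
\end{equation}
We claim that for all $j\ge1$ and all $N$, uniformly in $m$ and $\zeta$,
\begin{equation}\label{claim}
|u_j'(0)|\le C_{j,N}k^{-N}|\zeta|^2 .
\end{equation}

Put $\tau=|\zeta|^{1/2}$. Suppose first that $|m|\ge4\tau$. Let $y$ solve $L_my=0$ on $[0,1]$ with $y(0)=1$ and $y(1)=0$. Then $(|y|^2)''\ge m^2|y|^2$, so $|y|^2\le e^{-|m|\varrho}$. Cutting off $y$ in $[1/2,1]$ and comparing with $p_m$ gives $\|p_m\|_{L^2(3,4)}\le Cm^2e^{-|m|/4}$. The larger of $|m|$ and $|m+jk|$ is at least $k/2$. So \eqref{green} proves \eqref{claim} whenever this larger number is at least $4\tau$.

In the remaining case, $|m+lk|\le4\tau$ and $lk\le8\tau$ for $0\le l\le j$. Put $\Xi=\zeta e^{2\varrho}-m^2$, so that $p_m''=-\Xi p_m$. Consider functions $e^{ilk\varrho}(Ap_m+Bp_m'/\tau)$ with $A,B\in C_c^\infty(3,4)$. Differentiation acts on the column $(A,B)$ as $\p_\varrho+ilk+\mathcal M$, where
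$$
\mathcal M=\begin{pmatrix}0&-\Xi/\tau\\ \tau&0\end{pmatrix},\qquad \mathcal M^2=-\Xi .
$$
Hence $L_{m+lk}$ acts as
$$
2lk(i\mathcal M-m-lk)+\big[\p_\varrho^2+2(ilk+\mathcal M)\p_\varrho+\mathcal M'\big].
$$
The operator in brackets has coefficients $O(\tau)$ in $C^\infty[3,4]$. Moreover,
$$
(i\mathcal M-m-lk)^{-1}=\frac{i\mathcal M+m+lk}{\Xi-(m+lk)^2},\qquad |\Xi-(m+lk)^2|\ge(e^6-32)\tau^2\ \text{ on }[3,4].
$$
So for $l\ge1$ the first term has an inverse of size $O((k\tau)^{-1})$ in $C^\infty[3,4]$. A finite Neumann series therefore solves the equation for $(A,B)$ up to $O(k^{-N})$, without enlarging supports.

The equation for $p_m$ gives $\|p_m'\|\le C\tau\|p_m\|$. Starting from $\tilde u_0=p_m$, we thus obtain $\tilde u_1,\dots,\tilde u_j\in C_c^\infty(3,4)$ with
$$
\|L_{m+lk}\tilde u_l+\chi e^{ik\varrho}\tilde u_{l-1}\|\le Ck^{-N}|\zeta| .
$$
By induction, $\|u_l-\tilde u_l\|\le\|L_{m+lk}(u_l-\tilde u_l)\|\le Ck^{-N}|\zeta|$. Since $\tilde u_j'(0)=0$, Green's formula for $u_j-\tilde u_j$ proves \eqref{claim}.

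Given an integer $K\ge1$, take $\eta=k^{-K}$. Use \eqref{claim} with $N=K^2+1$ for $j\le K$, and use \eqref{green} for $j>K$. Then \eqref{planch} gives $\delta\le C_Kk^{-K^2-1}+C\eta^{K+1}$. Choose $k\ge K+1$ so large that $\delta\le\eta^K$, and call the resulting potential $q_K$. Its supremum norm is a fixed multiple of $\eta$, and $\|q_K\|_{C^r}\le C_rk^{r-K}\to0$ for each $r$. This proves (ii).
\end{proof}

\end{document}
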